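\documentclass[11pt,letterpaper]{article}
\usepackage[vmargin=1in,hmargin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^+}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\setof}[1]{\left\{#1\right\}}
\newcommand{\setdef}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
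\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Conley Index and Continuation for Hybrid Systems\\ with One-Sided Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper constructs a homotopy Conley index for hybrid dynamical systems and proves that it is invariant under simultaneous deformation of the semiflow, the reset map, the guard set, and the state space. The suspension Conley index of Rivas and Kalies requires the trapping guard condition, and its invariance was known only for deformations of the semiflow. We replace that condition by a one-sided condition near the invariant set. It admits guards that the flow crosses transversally, for which the suspension is discontinuous. We show that hybrid index pairs exist and compute the index through an exact sequence in the original state space. Examples show that neither clause of the one-sided condition can be omitted, and that the suspension index has no continuation invariant extension to all hybrid systems.
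\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a hybrid dynamical system, continuous motion is interrupted by a reset whenever the state meets a guard set. Models of this kind describe impacts, switching controllers, walking machines, and spiking neurons~\cite{GST}. Their parameters often belong to the discrete part of the model. A coefficient of restitution enters the reset map, a switching threshold locates the guard, and the slope under a walking machine determines the reset, the guard, and the state space together.

The Conley index is suited to models with uncertain parameters because of its continuation property~\cite{Conley,Salamon,Rybakowski}. An isolated invariant set may bifurcate as the system is deformed, but its index stays the same as long as isolation persists. The index can therefore be computed at one convenient parameter value and used at all the others.

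Conley's decomposition theorem is available for several classes of hybrid systems~\cite{KGK,Goebel,Akin}. Akin~\cite{Akin} also constructs index pairs in the setting of closed relations, and observes that a small perturbation of a relation can erase an invariant set whose index pair is topologically nontrivial. The work closest to ours is that of Rivas and Kalies~\cite{RK}. Under the trapping guard condition, they define a homological index through the hybrid suspension of~\cite{KGK}, show that suspension preserves isolation, and compute the index from a given hybrid index pair~\cite[Theorems~3.16 and~4.7]{RK}. Their theory has two restrictions. First, the trapping guard condition asks that every point near the guard reach it quickly. This fails for a hypersurface that the flow crosses in the interior of the state space, and it can fail because of a grazing point far from the invariant set. Second, their continuation theorem~\cite[Theorem~4.15]{RK} fixes the state space, the guard, and the reset map, since changing these changes the suspension space. The computational theory in~\cite{KRW} also assumes the trapping guard condition, and it leaves a precise treatment of perturbed reset maps to future work.

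This manuscript addresses both restrictions. We impose trapping only near the invariant set, and only from the directions in which trajectories can arrive (Definition~\ref{defn:OGC}). The suspension may then be discontinuous, but it restricts to a continuous local semiflow on a subspace that absorbs the nearby trajectories (Proposition~\ref{prop:Core}). Isolated invariant sets correspond under this restriction (Theorem~\ref{thm:Isolation}), and the resulting homotopy index does not depend on the subspace (Theorem~\ref{thm:WellDefined}). Under the trapping guard condition, its homology is the index of~\cite{RK}. We prove that hybrid index pairs exist and determine the index (Theorem~\ref{thm:IndexPair}). The main result is that the index is invariant under continuation when \emph{all four} components of the system vary (Theorems~\ref{thm:Robustness} and~\ref{thm:Continuation}). It holds on arbitrary compact metric spaces, allows consecutive resets and Zeno trajectories, and is new even when the trapping guard condition holds and only the reset map varies (Corollary~\ref{cor:Reset}). Some hypothesis on the guard is unavoidable (Proposition~\ref{prop:NoExtension}).

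The idea of recovering continuity by discarding the points just beyond the guard comes from the ergodic theory of impulsive semiflows. Alves, Carvalho, and V\'asquez~\cite{ACV} use it for resets that avoid the guard, under a global tube condition related to that of Ciesielski~\cite{Ciesielski}. Our comparison of indices uses maps defined by the flow, as in the classical proofs of continuation~\cite{Conley,Salamon}; for a different continuation principle with a changing phase space, see~\cite{CR}. The additional step needed here is a map between the suspensions at different parameter values. We build it by changing the parameter gradually along trajectories, at the places where this can be done continuously (Lemma~\ref{lem:Transport}).

\subsection*{Organization}

Section~\ref{sec:preliminaries} collects what we need about local semiflows and hybrid systems. Section~\ref{sec:suspension} states the one-sided guard condition and constructs the continuous part of the suspension. Section~\ref{sec:index} defines the index and treats index pairs and continuation. Section~\ref{sec:examples} contains applications and counterexamples, and Section~\ref{sec:conclusion} lists some remaining questions.

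\section{Preliminaries}
\label{sec:preliminaries}

We write $\Rp=[0,\infty)$. For a compact pair $(N,L)$, the quotient $N/L$ is a pointed space with base point $*$, and $N/\emptyset=N_+$ is $N$ with a disjoint base point.

\subsection{Classical Dynamical Systems}

A \emph{local semiflow} on a locally compact metric space $Z$ is a continuous map $\Phi$ into $Z$, defined on an open neighborhood of $\setof{0}\times Z$ in $\Rp\times Z$, such that $\Phi(0,z)=z$ and $\Phi(s+t,z)=\Phi(s,\Phi(t,z))$, where either side is defined exactly when the other is. A \emph{full orbit} is a map $\gamma:\R\to Z$ with $\Phi(t,\gamma(s))=\gamma(s+t)$ for all $s\in\R$ and $t\geq0$. The union of the full orbits contained in $K$ is denoted by $\Inv(K,\Phi)$, and it is compact when $K$ is. If $K$ is compact and $M=\Inv(K,\Phi)\subseteq\Int K$, then $K$ is an \emph{isolating neighborhood} of the \emph{isolated invariant set} $M$.

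\begin{defn}
\label{defn:IndexPair}
An \emph{index pair} for $M$ is a compact pair $(N,L)$ such that
\begin{enumerate}[(i)]
\item $M=\Inv(\cl(N\setminus L),\Phi)\subseteq\Int(N\setminus L)$,
\item an orbit that starts in $L$ remains in $L$ for as long as it remains in $N$, and
\item an orbit that starts in $N$ and leaves $N$ meets $L$ before it first leaves.
\end{enumerate}
\end{defn}

\begin{defn}
\label{defn:Block}
A \emph{block} for $M$ is an isolating neighborhood $P$ of $M$ whose exit time
\[
\tau:P\to[0,\infty],\qquad \tau(z)=\sup\setdef{t\geq0}{\Phi([0,t],z)\subseteq P},
\]
is continuous and satisfies $\Phi(t,z)\in\Int P$ for $0<t<\tau(z)$. We write $P^-=\tau\inv(0)$.
\end{defn}

For a block, $(P,P^-)$ is an index pair, and $\Phi^\#_t[z]=[\Phi(\min\setof{t,\tau(z)},z)]$ is a continuous semiflow on $P/P^-$ that fixes the base point. Isolating blocks in the sense of~\cite{Rybakowski} have the properties in Definition~\ref{defn:Block}, and compact sets satisfy the admissibility hypothesis made there. We may therefore use the following.

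\begin{thm}[{\cite[Chapter~I]{Rybakowski}}]
\label{thm:Classical}
Let $M$ be an isolated invariant set of a local semiflow on a locally compact metric space $Z$. Every neighborhood of $M$ contains a block for $M$, and the pointed homotopy type $h(M,Z)$ of $N/L$ is the same for all index pairs $(N,L)$ for $M$.
\end{thm}

\subsection{Hybrid Dynamical Systems}

We work in the setting of~\cite{KGK,RK,KRW}.

\begin{defn}
A \emph{hybrid dynamical system} (HDS) is a tuple $\cH=(X,\varphi,G,r)$, where $X$ is a compact metric space, the \emph{guard} $G\subseteq X$ is closed, $\varphi$ is a local semiflow on $X\setminus G$, and the \emph{reset map} $r:G\to X$ is continuous. The \emph{impact time} $\sigma(x)\in[0,\infty]$ is the lifetime of $x$ under $\varphi$, with $\sigma=0$ on $G$. If $0<\sigma(x)<\infty$, we require that $\varphi(t,x)$ converge to a point $p(x)\in G$ as $t\uparrow\sigma(x)$. We set $p(g)=g$ for $g\in G$, and $\varphi(\sigma(x),x)=p(x)$ whenever $\sigma(x)<\infty$.
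\end{defn}

The function $\sigma$ is lower semicontinuous, because $\varphi$ has an open domain. The system satisfies the \emph{trapping guard condition} (TGC) if $G$ has an open neighborhood $U$ such that $\sigma$ is finite and continuous on $U$ and $\varphi$ is continuous on $\setdef{(t,x)}{x\in U,\ 0\leq t\leq\sigma(x)}$.

The \emph{hybrid suspension}~\cite{KGK} is the compact metrizable space
\[
\Sigma X=\frac{X\sqcup(G\times[0,1])}{(g,0)\sim g,\ (g,1)\sim r(g)}.
\]
We regard $X$ as a closed subspace of $\Sigma X$ and write $\pi:G\times[0,1]\to\Sigma X$ for the quotient map. The set $\pi(\setof{g}\times[0,1])$ is the \emph{segment} over $g$. Define $\Phi:\Rp\times\Sigma X\to\Sigma X$ by letting a point follow $\varphi$ until it reaches some $g\in G$, move along the segment over $g$ at unit speed, and start again from $r(g)$. For every HDS, $\Phi$ has the semigroup property and is continuous in $t$. It is jointly continuous under the TGC~\cite{KGK}, but not in general. Full orbits of $\Phi$ and the sets $\Inv(\cdot,\Phi)$ are defined as before.

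Hybrid trajectories are obtained from orbits of $\Phi$ by deleting the time spent inside segments. The next definition is thus the one in~\cite{RK}.

\begin{defn}
For $K\subseteq X$, let $\Inv(K,\cH)$ be the set of points of $K$ that lie on a full orbit $\gamma$ of $\Phi$ with $\gamma(\R)\cap X\subseteq K$. A set $S$ is \emph{invariant} if $S=\Inv(S,\cH)$. If $K$ is compact and $S=\Inv(K,\cH)\subseteq\Int K$, then $K$ is an \emph{isolating neighborhood} and $S$ is an \emph{isolated invariant set} of $\cH$.
\end{defn}

Following~\cite{RK}, we associate with $A\subseteq X$ the sets
\[
\Sigma A=A\cup\pi\big((A\cap G)\times[0,1]\big),\qquad
\widehat A=A\cup\pi\big((A\cap G)\times[0,\tfrac12]\big)\cup\pi\big(r\inv(A)\times[\tfrac12,1]\big).
\]
Both are compact when $A$ is. The operation $A\mapsto\widehat A$ preserves unions, $\widehat A\cap X=A$, and $\widehat X=\Sigma X$. If $S$ is invariant, then $\Sigma S$ is a union of full orbits, $\Sigma S\cap X=S$, and
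\begin{equation}
\label{eq:Disjoint}
S\cap F=\emptyset\quad\Longrightarrow\quad\Sigma S\cap\hF=\emptyset.
\end{equation}
The following is \cite[Lemma~3.15]{RK}. We include the argument to show that it needs no continuity.

\begin{lem}
\label{lem:Hat}
Let $K\subseteq X$ be compact and $S=\Inv(K,\cH)$. Then $\Inv(\hK,\Phi)=\Sigma S$. If $S\subseteq\Int K$, then $\Sigma S\subseteq\Int\hK$.
\end{lem}
\begin{proof}
A full orbit through $\pi(g,s)$ with $0<s<1$ runs through the whole segment from $g$ to $r(g)$. Hence a full orbit $\gamma$ lies in $\hK$ if and only if $\gamma(\R)\cap X\subseteq K$, which gives the first claim. For the second, let $F=X\setminus\Int K$. The open set $\Sigma X\setminus\hF$ lies in $\hK$ and contains $\Sigma S$ by~\eqref{eq:Disjoint}.
\end{proof}

\section{Local Suspension Semiflow}
\label{sec:suspension}

In this section we find a subspace of $\Sigma X$ on which $\Phi$ is a local semiflow and which carries the dynamics near a given invariant set. We then show that passing to this subspace preserves isolation.

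\subsection{The One-Sided Guard Condition}

We measure the arc from a point to the guard by
\[
\rho(x)=\sup_{0\leq t<\sigma(x)}\big(t+\diam\varphi([0,t],x)\big)\quad\text{for }x\notin G,\qquad \rho|_G=0.
\]
The function $\rho:X\to[0,\infty]$ does not increase along $\varphi$, and it is lower semicontinuous because $\varphi$ is continuous on an open domain. For $\delta>0$, let
\[
R_\delta=\setdef{\varphi(\delta,x)}{x\in X,\ \sigma(x)>\delta}
\]
be the set of points reached after flowing for time $\delta$. Note that $R_t\subseteq R_\delta$ for $t\geq\delta$.

\begin{defn}
\label{defn:OGC}
A point $g\in G$ is \emph{trapping} if $\rho(x_n)\to0$ for every sequence $x_n\to g$ in $X$. It is \emph{one-sided trapping} if, for each $\delta>0$, this holds for every sequence $x_n\to g$ with $x_n\in R_\delta$. The system $\cH$ satisfies the \emph{one-sided guard condition} (OGC) along a compact set $K$ if
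\begin{enumerate}[(i)]
\item all guard points in some neighborhood of $K\cap G$ are one-sided trapping, and
\item all guard points in some neighborhood of $r(K\cap G)\cap G$ are trapping.
\end{enumerate}
\end{defn}

Clause (i) concerns arrival at the guard by the flow, and clause (ii) concerns arrival by a reset. The second is vacuous when $r(K\cap G)\cap G=\emptyset$.

We call $(G_0,B)$ \emph{admissible} for $K$ if $G_0\supseteq K\cap G$ is an open subset of $G$ consisting of one-sided trapping points, $B\subseteq X$ is a compact set whose guard points are trapping, and $r(\cl G_0)\subseteq\Int B$. The OGC holds along $K$ exactly when an admissible pair exists: take for $B$ a small compact neighborhood of $r(K\cap G)$, and then take $G_0$ small. A pair that is admissible for $K$ is admissible for all sufficiently small compact neighborhoods of $K$, so the OGC holds along these as well.

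\begin{prop}
\label{prop:Criteria}
Let $\cH$ be an HDS.
\begin{enumerate}[(i)]
\item If $\cH$ satisfies the TGC, then $(G,X)$ is admissible for every compact set.
\item Suppose that $g\in G$ has a neighborhood which is an open subset of $\R^d\times\Lambda$, where $\Lambda$ is an interval or a point. Suppose that in this neighborhood $\varphi$ is generated by $\dot x=v(x,\lambda)$, $\dot\lambda=0$, and $G=\setof{\xi=0}$, where $v$, $\xi$, and $D_x\xi$ are continuous and $v$ is Lipschitz in $x$. If $D_x\xi\cdot v\neq0$ at $g$, then $g$ is one-sided trapping.
\end{enumerate}
\end{prop}
\begin{proof}
Under the TGC, continuity of $\sigma$ at $g$ and of $\varphi$ at $(0,g)$ shows that each $g\in G$ is trapping. This proves (i). For (ii), we may assume that near $g$ the speed is bounded and $\xi$ increases along solutions at a rate of at least $a>0$. Let $y$ be close to $g$. If $\xi(y)<0$, then $\sigma(y)\leq|\xi(y)|/a$, and so $\rho(y)=O(|\xi(y)|)$. If $\xi(y)>0$, then the unique backward solution through $y$ meets $G$ within time $\xi(y)/a$, and so $y\notin R_\delta$ once $\xi(y)<a\delta$.
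\end{proof}

For a smooth system, the OGC therefore holds along any compact set that meets the guard only at transversal points whose resets lie off the guard. The TGC fails at every point as in (ii).

\subsection{Construction of Cores}

\begin{defn}
\label{defn:Core}
Let $S$ be a compact invariant set of $\cH$. A \emph{core} for $S$ is a locally compact subspace $Z\subseteq\Sigma X$ with the following properties.
\begin{enumerate}
\item[(C1)] Each $z\in Z$ has a neighborhood $V$ in $Z$ such that, for some $\varepsilon>0$, $\Phi$ maps $[0,\varepsilon]\times V$ continuously into $Z$.
\item[(C2)] There are $T\geq0$ and an open set $W\supseteq\Sigma S$ in $\Sigma X$ such that $\Phi([0,T],z)\subseteq W$ implies $\Phi(T,z)\in Z$.
\end{enumerate}
\end{defn}

By (C2), every full orbit in $W$ lies in $Z$, and in particular $\Sigma S\subseteq Z$. By (C1), the restriction of $\Phi$ to $\setdef{(t,z)}{\Phi([0,t],z)\subseteq Z}$ is a local semiflow on $Z$. Indeed, if the compact arc $\Phi([0,t],z)$ lies in $Z$, then (C1) holds with a single $\varepsilon$ on a neighborhood of the arc. Composing finitely many steps of length less than $\varepsilon$ shows that $\Phi$ maps $[0,t+\varepsilon]\times V$ continuously into $Z$ for some neighborhood $V$ of $z$ in $Z$.

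Given an admissible pair $(G_0,B)$, write $G_1=\cl G_0$ and define
\begin{equation}
\label{eq:Core}
\begin{aligned}
Y&=\cl\big(G\cup R_1\cup\setdef{\varphi(t,b)}{b\in B,\ 0\leq t<\sigma(b)}\big), &\qquad \tY&=Y\cup\pi(G_1\times[0,1]),\\
W&=\Sigma X\setminus\pi\big((G\setminus G_0)\times[0,\tfrac14]\big), & Z&=\tY\cap W.
\end{aligned}
\end{equation}
Since $G\subseteq Y$ and $r(G_1)\subseteq B\subseteq Y$, we have $\tY\cap X=Y$ and $\tY\subseteq\widehat Y$. Near a transversal point of $G_0$, the set $Y$ omits the outgoing side of the guard.

\begin{lem}
\label{lem:Y}
If $x\in Y$, then $\varphi(t,x)\in Y$ for all finite $t\leq\sigma(x)$. The set
\[
Y_0=\setdef{x\in Y}{\sigma(x)<\infty,\ p(x)\in G_0}
\]
is open in $Y$. The maps $\sigma$ and $p$ are continuous on $Y_0$, and $(t,x)\mapsto\varphi(\min\setof{t,\sigma(x)},x)$ is continuous on $\Rp\times Y_0$.
\end{lem}
\begin{proof}
Let $Y'$ be the set whose closure is taken in~\eqref{eq:Core}. The first claim holds for $Y'$. It passes to $Y$ by continuity of $\varphi$ when $t<\sigma(x)$, and because $G\subseteq Y$ when $t=\sigma(x)$.

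Next we show that $\rho(x)\to0$ as $x\in Y$ tends to $g\in G_0$. By lower semicontinuity of $\rho$, it is enough to consider sequences $x_n\to g$ in $Y'$, and we may pass to subsequences. The case $x_n\in G\cup R_1$ holds because $g$ is one-sided trapping. Suppose that $x_n=\varphi(t_n,b_n)$ with $b_n\in B$, $t_n<\sigma(b_n)$, and $b_n\to b$. If $b\in G$, then $b$ is trapping and $\rho(x_n)\leq\rho(b_n)\to0$. If $b\notin G$, then $\liminf t_n>0$, since otherwise a subsequence of $(x_n)$ would converge to $b\neq g$. Thus $x_n\in R_\delta$ for some $\delta>0$ and all large $n$, and again $\rho(x_n)\to0$.

Now let $x\in Y_0$, $g=p(x)$, and $\varepsilon>0$. Choose an open neighborhood $V$ of $g$ in $Y$ that lies within distance $\varepsilon$ of $g$ and on which $\rho<\varepsilon$. Choose $t<\sigma(x)$ with $\varphi(t,x)\in V$, or take $t=0$ if $x\in G$. For $x'\in Y$ close to $x$, the arcs of $x$ and $x'$ are $\varepsilon$-close on $[0,t]$, and $\varphi(t,x')\in V$. Hence $\sigma(x)$ and $\sigma(x')$ lie in $[t,t+\varepsilon)$, and from time $t$ until impact both arcs stay within $2\varepsilon$ of $g$. Since $G_0$ is open in $G$, the remaining claims follow.
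\end{proof}

\begin{prop}
\label{prop:Core}
If $(G_0,B)$ is admissible for a compact set $K$, then $S=\Inv(K,\cH)$ is compact, and the space $Z$ in~\eqref{eq:Core} is a core for $S$, with the set $W$ given there and $T=2$.
\end{prop}
\begin{proof}
The space $Z$ is open in the compact space $\tY$, so it is locally compact. For the same reason, it suffices to prove (C1) with $\tY$ as the target. Near a point of $\pi(G_1\times(0,1))$, the map $\Phi$ is a translation along segments, and (C1) holds.

Let $y\in Z\cap X$. If $y\notin G$, choose $\varepsilon\in(0,\tfrac12)$ and a compact neighborhood $V$ of $y$ in $Y$ on which $\sigma>\varepsilon$. If $y\in G$, then $y\in G_0\subseteq Y_0$, and we choose $\varepsilon=\tfrac14$ and a compact neighborhood $V\subseteq Y_0$ of $y$ in $Y$. On $[0,\varepsilon]\times V$, the point $\Phi(t,x)$ equals $\varphi(t,x)$ for $t\leq\sigma(x)$ and $\pi(p(x),t-\sigma(x))$ for $t\geq\sigma(x)$. By Lemma~\ref{lem:Y}, this is a continuous map into $\tY$. The set
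\[
\widehat V\cap\tY=V\cup\pi\big((V\cap G_1)\times[0,\tfrac12]\big)\cup\pi\big((r\inv(V)\cap G_1)\times[\tfrac12,1]\big)
\]
is a neighborhood of $y$ in $\tY$, because it contains $\tY\setminus\hF$ for $F=Y\setminus\Int_YV$. On the second of these three compact pieces, $\Phi(t,\pi(g,s))=\pi(g,s+t)$. On the third, the same formula holds for $s+t\leq1$, and $\Phi(t,\pi(g,s))=\Phi(s+t-1,r(g))$ for $s+t\geq1$. Hence $\Phi$ is continuous with values in $\tY$ on each piece for $t\leq\varepsilon$, and (C1) follows.

Suppose now that $\Phi([0,2],z)\subseteq W$. The orbit of $z$ is at a point $x\in X$ at some time $t_0<1$. If $\sigma(x)>2-t_0$, then $\Phi(2,z)\in R_1\subseteq Y$. Otherwise the orbit meets $G\subseteq Y$ by time $2$. From then until time $2$ it remains in $\tY$, since $\varphi$ preserves $Y$ and every guard point that it visits lies in $G_0$. In both cases $\Phi(2,z)\in\tY\cap W=Z$.

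Finally, $K\cap G\subseteq G_0$ gives $\hK\subseteq W$. By Lemma~\ref{lem:Hat} and the previous paragraph, $\Sigma S=\Inv(\hK\cap\tY,\Phi)\subseteq W$. Since $\hK\cap\tY$ is a compact subset of $Z$, the sets $\Sigma S$ and $S=\Sigma S\cap X$ are compact.
\end{proof}

\subsection{Isolated Invariant Sets}

\begin{thm}
\label{thm:Isolation}
Let $S$ be a compact invariant set of $\cH$ and let $Z$ be a core for $S$. Then $S$ is isolated for $\cH$ if and only if $\Sigma S$ is an isolated invariant set of the local semiflow on $Z$.
\end{thm}
\begin{proof}
($\Rightarrow$) Let $K$ isolate $S$. By Lemma~\ref{lem:Hat}, $\hK\cap Z$ is a neighborhood of $\Sigma S$ in $Z$, and any compact neighborhood contained in it isolates $\Sigma S$.

($\Leftarrow$) Let $K'$ isolate $\Sigma S$ in $Z$, and let $W$ be as in (C2). Choose an open set $W'$ with $\Sigma S\subseteq W'\subseteq W$ and $W'\cap Z\subseteq K'$. As the compact neighborhoods $K$ of $S$ decrease to $S$, the compact sets $\Sigma K$ decrease to $\Sigma S$. Hence $\Sigma K\subseteq W'$ for some such $K$. The set $\Sigma\Inv(K,\cH)$ is a union of full orbits in $W'$, so it lies in $W'\cap Z\subseteq K'$, and therefore in $\Sigma S$. Intersecting with $X$ gives $\Inv(K,\cH)=S$.
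\end{proof}

\section{The Homotopy Conley Index for Hybrid Systems}
\label{sec:index}

We now define the index, express it in terms of subsets of $X$, and prove its invariance under continuation.

\subsection{Definition of the Index}

\begin{thm}
\label{thm:WellDefined}
If $Z$ and $Z'$ are cores for a compact isolated invariant set $S$, then $h(\Sigma S,Z)=h(\Sigma S,Z')$.
\end{thm}
\begin{proof}
The intersection of two cores is a core, where for (C2) we intersect the open sets and take the larger time. We may thus assume that $Z'\subseteq Z$. Let $W'$ and $T'$ be given by (C2) for $Z'$. Being locally compact, $Z'$ is a closed subset of some open set $V\subseteq Z$. Choose a block $P\subseteq V\cap W'$ for $\Sigma S$ in $Z$. Then $P'=P\cap Z'$ is compact. Together with (C1), this implies that an orbit starting in $P'$ remains in $P'$ for as long as it remains in $P$. Therefore $P'$ is a block in $Z'$ with the same exit time, and $P'/P'^-$ is a subspace of $P/P^-$ preserved by $\Phi^\#$.

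By (C2), $\Phi^\#_{T'}$ maps $P/P^-$ into $P'/P'^-$. It is a homotopy inverse of the inclusion, with both homotopies given by $\Phi^\#_t$ for $0\leq t\leq T'$.
\end{proof}

\begin{defn}
Let $S$ be a compact isolated invariant set along which $\cH$ satisfies the OGC. The \emph{homotopy Conley index} of $S$ is $h(S,\cH)=h(\Sigma S,Z)$, where $Z$ is any core for $S$.
\end{defn}

A core exists by Proposition~\ref{prop:Core} with $K=S$. The empty set has the index of a point, so the Wa\.zewski property holds: a nontrivial index implies $S\neq\emptyset$. Under the TGC, the admissible pair $(G,X)$ gives $Y=X$ and $Z=\Sigma X$. In that case every isolated invariant set is compact, and the reduced homology of $h(S,\cH)$ is the suspension Conley index of~\cite{RK}.

\subsection{Hybrid Index Pairs}

Fix a compact isolated invariant set $S$ and a pair $(G_0,B)$ that is admissible for $S$. Let $Y$ and $Z$ be given by~\eqref{eq:Core}.

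\begin{defn}
\label{defn:HybridPair}
Compact sets $L\subseteq N\subseteq Y$ form a \emph{hybrid index pair in $Y$} for $S$ if
\begin{enumerate}[(i)]
\item $S=\Inv(\cl(N\setminus L),\cH)\subseteq\Int_Y(N\setminus L)$,
\item $r(L\cap G)\cap N\subseteq L$ and $r((N\setminus L)\cap G)\subseteq N$,
\item if $x\in L$, $t<\sigma(x)$, and $\varphi([0,t],x)\subseteq N$, then $\varphi(t,x)\in L$,
\item if $x\in N$, $t<\sigma(x)$, and $\varphi(t,x)\notin N$, then $\varphi([0,t'],x)\subseteq N$ and $\varphi(t',x)\in L$ for some $t'<t$,
\item every guard point of $N\cup r(N\cap G)$ lies in $G_0$.
\end{enumerate}
\end{defn}

Under the TGC with $(G_0,B)=(G,X)$, these are exactly the hybrid index pairs of~\cite[Proposition~4.3]{RK}.

\begin{lem}
\label{lem:PairExists}
Let $P$ be a block for $\Sigma S$ in $Z$ with exit time $\tau$, and let $a\geq1$. Then
\[
N=\setdef{x\in P\cap X}{\tau(x)\geq a},\qquad L=\setdef{x\in N}{\tau(x)\leq2a}
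\]
form a hybrid index pair in $Y$ for $S$.
\end{lem}
\begin{proof}
Both sets are compact, and $\tau$ decreases at unit rate along orbits in $P$. If $g\in N\cap G$, then the segment over $g$ lies in $P$ and $\tau(r(g))=\tau(g)-1$. This gives (ii), and it gives (v) because $P\subseteq W$. It also shows that a full orbit $\gamma$ with $\gamma(\R)\cap X\subseteq N$ lies in $P$, and hence in $\Sigma S$. Since $P\cap X$ is a neighborhood of $S$ in $Y$ and $\tau=\infty$ on $S$, (i) follows. Condition (iii) holds because $\tau$ decreases, and (iv) holds with $t'=\tau(x)-a$.
\end{proof}

The next lemma adapts the enlargement used in~\cite[Theorem~4.7]{RK} to the core.

\begin{lem}
\label{lem:PairSuspends}
If $(N,L)$ is a hybrid index pair in $Y$ for $S$, then
\[
\tN=\Sigma N\cup\pi\big((r\inv(N)\cap G_1)\times[\tfrac12,1]\big),\qquad
\tL=\Sigma L\cup\pi\big((r\inv(L)\cap G_1)\times[\tfrac12,1]\big)
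\]
form an index pair for $\Sigma S$ in $Z$.
\end{lem}
\begin{proof}
The numerals below refer to Definition~\ref{defn:HybridPair}. Both sets are compact, and they lie in $Z$ by (v). By (ii), we have $\tL\cap N=L$ and
\begin{equation}
\label{eq:Difference}
\tN\setminus\tL=(N\setminus L)\cup\pi\big(((N\setminus L)\cap G)\times(0,\tfrac12)\big)\cup\pi\big((r\inv(N\setminus L)\cap G_1)\times[\tfrac12,1)\big).
\end{equation}
Thus $Z\setminus\hF\subseteq\tN\setminus\tL\subseteq\hK$, where $F=Y\setminus\Int_Y(N\setminus L)$ and $K=\cl(N\setminus L)$. The isolation condition of Definition~\ref{defn:IndexPair} now follows from (i), \eqref{eq:Disjoint}, and Lemma~\ref{lem:Hat}.

Suppose that an orbit leaves $\tL$ while remaining in $\tN$. Then there are $z\in\tL$ and $\varepsilon>0$ with $\Phi((0,\varepsilon],z)\subseteq\tN\setminus\tL$. A point of $\tL$ inside a segment remains in $\tL$ up to the end of that segment, so $z\in X$. If $z\in G$, then \eqref{eq:Difference} gives $z\in N\setminus L$, which contradicts $\tL\cap N=L$. If $z\notin G$, then $\varphi(t,z)\in N\setminus L$ for small $t>0$. Hence $z\in\tL\cap N=L$, which contradicts (iii).

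Finally, every $z\in\tN\setminus\tL$ remains in $\tN$ for a positive time. For $z\in X\setminus G$ this follows from (iv), since $L$ is closed. For the other points it follows from~\eqref{eq:Difference}. As $\tN$ is closed, an orbit can leave $\tN$ only from a point of $\tL$.
\end{proof}

\begin{thm}
\label{thm:IndexPair}
Every neighborhood of $S$ contains a hybrid index pair in $Y$ for $S$. For every such pair $(N,L)$, the index $h(S,\cH)$ is the pointed homotopy type of $\Sigma N/\Sigma L$.
\end{thm}
\begin{proof}
If $O\supseteq S$ is open in $X$, then $Z\setminus(X\setminus O)$ is a neighborhood of $\Sigma S$. Apply Lemma~\ref{lem:PairExists} to a block contained in it. For the second claim, consider the homotopy of $\Sigma X$ that fixes $X$ and sends $\pi(g,s)$ to $\pi(g,\min\setof{(1+u)s,1})$ at time $u\in[0,1]$. It preserves each of $\Sigma N$, $\Sigma L$, $\tN$, and $\tL$, and at $u=1$ it maps $(\tN,\tL)$ into $(\Sigma N,\Sigma L)$. The two pairs are therefore homotopy equivalent, and Lemma~\ref{lem:PairSuspends} applies.
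\end{proof}

The suspension can be eliminated from this formula. Write $N_G=N\cap G$ and $L_G=L\cap G$. By Definition~\ref{defn:HybridPair}(ii), $N/L$ is also the quotient of $N\cup r(N_G)$ by $L\cup r(L_G)$. Hence the inclusion and the reset induce continuous pointed maps
\[
i_\#,\,r_\#:N_G/L_G\to N/L.
\]
The space $\Sigma N/\Sigma L$ is obtained by attaching the reduced cylinder over $N_G/L_G$ to $N/L$, along $i_\#$ at one end and $r_\#$ at the other. This is a relative form of the description of a hybrid space as a homotopy colimit~\cite{AS}.

\begin{cor}
In reduced \v{C}ech cohomology there is a long exact sequence
\[
\cdots\to\check H^k(h(S,\cH))\to\check H^k(N/L)\xrightarrow{\ i_\#^*-r_\#^*\ }\check H^k(N_G/L_G)\to\check H^{k+1}(h(S,\cH))\to\cdots.
\]
\end{cor}
\begin{proof}
Use the exact sequence of the compact pair $(\Sigma N/\Sigma L,\,N/L)$. The quotient is the reduced suspension of $N_G/L_G$, and the coboundary is, up to sign, the difference of the homomorphisms induced by the two attaching maps.
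\end{proof}

The next corollary is the hybrid counterpart of the known relation between the index of a flow and that of a Poincar\'e map; see~\cite{MMM,Weilandt}.

\begin{cor}
\label{cor:Return}
Suppose that $\sigma<\infty$ on $S$. Then the return map $f=p\circ r$ is continuous near $S\cap G$ in $G$, and there is a hybrid index pair with $f(N_G\setminus L_G)\subseteq N_G$ and $f(L_G)\cap N_G\subseteq L_G$ such that $h(S,\cH)$ is the homotopy type of the reduced mapping torus of the induced map $f_\#$ on $N_G/L_G$.
\end{cor}
\begin{proof}
We have $S\subseteq Y_0$, so Lemma~\ref{lem:Y} gives the continuity of $f$. Fix $a\geq1$ with $\sigma<a-1$ on $S$. In Lemma~\ref{lem:PairExists}, take $P$ so small that $N\cup r(N_G)\subseteq\setdef{x\in Y_0}{\sigma(x)<a-1}$. For $g\in N_G$, the orbit from $g$ to $f(g)$ takes time less than $a$ and lies in $P$. This gives the two inclusions. The maps
\[
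d_u[x]=\big[\varphi(\min\setof{u\sigma(x),\tau(x)-a},x)\big],\qquad u\in[0,1],
\]
form a strong deformation retraction of $N/L$ onto $N_G/L_G$, and $d_1\circ r_\#=f_\#$. Replacing the attaching map $r_\#$ by the homotopic map $i_\#\circ f_\#$ and then retracting $N/L$ yields the reduced mapping torus.
\end{proof}

\subsection{Continuation and Robustness}

Let $\Lambda$ be a compact interval. We describe a family of systems as one system in which the parameter is conserved.

\begin{defn}
\label{defn:Family}
A \emph{family of hybrid systems} over $\Lambda$ is an HDS $\cH=(X,\varphi,G,r)$ together with continuous maps $\ell:X\to\Lambda$ and $c:X\times\Lambda\to X$ such that $\varphi$ and $r$ preserve $\ell$, and
\[
\ell(c(x,\mu))=\mu,\qquad c(x,\ell(x))=x.
\]
The member $\cH_\lambda$ is the restriction of $\cH$ to $X_\lambda=\ell\inv(\lambda)$.
\end{defn}

The map $c$ is a slicing function in the sense of~\cite{HS}. It need not respect the semiflow, the guard, or the reset. A fixed state space $X'$ corresponds to $X=X'\times\Lambda$ and $c((x,\lambda),\mu)=(x,\mu)$, with any closed subset of $X$ as the guard. In general the spaces $X_\lambda$ need not be homeomorphic. We extend $\ell$ to $\Sigma X$ by $\ell(\pi(g,s))=\ell(g)$, and we indicate intersection with $\ell\inv(\lambda)$ or $\ell\inv(J)$ by a subscript. If $\cH$ satisfies the OGC along $K$, then $\cH_\lambda$ satisfies it along $K_\lambda$, and the same holds for the restriction to a compact subinterval.

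The proof of continuation rests on two lemmas. The first concerns local semiflows only.

\begin{lem}
\label{lem:Comparison}
Let $\Phi$ be a local semiflow on a locally compact metric space $Z$, let $\ell:Z\to\Lambda$ be continuous and constant on orbits, and let $M$ be an isolated invariant set. Suppose that there are $T\geq0$ and a continuous map $F$ from a neighborhood of $M_{\lambda_0}\times\setof{\lambda_0}$ in $Z\times\Lambda$ to $Z$ such that, wherever defined,
\begin{equation}
\label{eq:Transport}
\ell(F(z,\mu))=\mu,\qquad F(z,\ell(z))=\Phi(T,z).
\end{equation}
Then $h(M_\lambda,Z_\lambda)$ is constant for $\lambda$ near $\lambda_0$.
\end{lem}
\begin{proof}
By compactness, there are an open set $V\subseteq Z$ and a compact interval $J$, which is a neighborhood of $\lambda_0$ in $\Lambda$, such that $M_J\subseteq V$ and $F$ is defined on $V\times J$. Choose a block $P\subseteq V$ for $M_J$ in $Z_J$. For $\lambda\in J$, the set $P_\lambda$ is a block for $M_\lambda$ in $Z_\lambda$, and $Q_\lambda=P_\lambda/P^-_\lambda$ is a subspace of $P/P^-$.

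For $z$ in the compact set $A=\setof{\tau\geq T+2}$ and $\mu\in J$, put $F'(z,\mu)=F(\Phi(1,z),\mu)$. The point $F'(z,\ell(z))=\Phi(T+1,z)$ lies in the interior of $P$ in $Z_J$ and has exit time $\tau(z)-T-1$. Hence there is $\varepsilon>0$ such that, for $z\in A$ and $|\mu-\ell(z)|\leq\varepsilon$,
\[
F'(z,\mu)\in P,\qquad\text{and}\qquad \tau(F'(z,\mu))<3\ \text{ if }\tau(z)\leq T+3.
\]
For $z\in P$ and $\mu\in J$ with $|\mu-\ell(z)|\leq\varepsilon$, define
\[
f_\mu[z]=\begin{cases}\Phi^\#_3[F'(z,\mu)] & \text{if }\tau(z)\geq T+2,\\ * & \text{if }\tau(z)\leq T+3,\end{cases}
\]
and put $f_\mu(*)=*$. The two formulas are given on closed sets and agree on the overlap, so $f_\mu[z]$ is jointly continuous. By~\eqref{eq:Transport}, $f_\mu$ takes values in $Q_\mu$, and it equals $\Phi^\#_{T+4}$ on $Q_\mu$.

Let $\lambda,\mu\in J$ with $|\lambda-\mu|\leq\varepsilon$. As $\nu$ moves from $\mu$ to $\lambda$, the maps $f_\lambda\circ f_\nu:Q_\lambda\to Q_\lambda$ form a pointed homotopy from $f_\lambda\circ f_\mu$ to $\Phi^\#_{2T+8}$, which is homotopic to the identity. The same holds with $\lambda$ and $\mu$ exchanged. Thus $f_\mu:Q_\lambda\to Q_\mu$ is a pointed homotopy equivalence.
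\end{proof}

The slicing function does not by itself give such a map $F$. It may carry a point across the guard and out of the core, and it does not extend to the segments. We therefore apply it only away from the guard and over trapping guard points, and we show that every orbit in the invariant set spends enough time at these places.

\begin{lem}
\label{lem:Transport}
Let $\cH$ be a family that satisfies the OGC along a compact set $K$, and let $S=\Inv(K,\cH)\cap X_{\lambda_0}$. There is an admissible pair for $K$ whose core $Z$ carries a continuous map $F$, from a neighborhood of $\Sigma S\times\setof{\lambda_0}$ in $Z\times\Lambda$ to $Z$, that satisfies~\eqref{eq:Transport} for some $T$.
\end{lem}
\begin{proof}
\emph{Choice of the core.} Start with any admissible pair $(G_0,B)$ for $K$. By Proposition~\ref{prop:Core}, $S$ is a compact subset of $Y$. Let $E=r(S\cap G)$, so that $E\subseteq S\cap\Int B$. Choose a continuous function $\alpha:G\to[0,1]$, supported in $G_0\cap\Int B$, that equals $1$ on an open subset $U\supseteq E\cap G$ of $G$. There is $\eta\in(0,\tfrac18)$ such that
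\begin{equation}
\label{eq:Eta}
x\in E\ \text{ and }\ \sigma(x)<2\eta\quad\Longrightarrow\quad p(x)\in U.
\end{equation}
Indeed, if $x_n\to x$ in $E$ and $\sigma(x_n)\to0$, then $x\in E\cap G$ by lower semicontinuity, and $p(x_n)\to x$ by Lemma~\ref{lem:Y}. By the same lemma, the compact set $C=\cl\setdef{x\in S}{\sigma(x)\geq\eta}$ is disjoint from $G$. Add to $B$ a compact neighborhood of $C$ in $X\setminus G$. The pair remains admissible, and from now on $Y$, $Y_0$, and $Z$ refer to the enlarged pair. Note that $\Int B\setminus G\subseteq Z$. Put
\[
A=C\cup\pi\big((S\cap U)\times[\tfrac13,\tfrac23]\big)\subseteq\Sigma S.
\]

\emph{Every orbit visits $A$.} We claim that for each $z\in\Sigma S$ there is an integer $j\geq0$ with
\begin{equation}
\label{eq:Visit}
j\eta\leq4\quad\text{and}\quad\Phi(j\eta,z)\in A.
\end{equation}
It suffices to find a closed subinterval of $[0,4]$ of length $\eta$ during which the orbit is in $A$. The orbit reaches a point $x\in S$ before time $1$. If $\sigma(x)\geq2\eta$, then $\varphi([0,\eta],x)\subseteq C$. Otherwise the orbit reaches a point $x'\in E$ before time $2+2\eta$. If $\sigma(x')\geq2\eta$, then $\varphi([0,\eta],x')\subseteq C$. Otherwise, by~\eqref{eq:Eta}, the orbit reaches $S\cap U$ before time $2+4\eta$, and the middle third of the next segment lies in $A$. This proves the claim.

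\emph{Steps.} A \emph{step of duration} $t$ is a continuous map $D$ from a neighborhood of $\Sigma S\times\setof{\lambda_0}$ in $Z\times\Lambda$ to $Z$ with $D(z,\ell(z))=\Phi(t,z)$. It is \emph{active} at $z\in\Sigma S$ if $\ell(D(z',\mu))=\mu$ for all $(z',\mu)$ near $(z,\lambda_0)$. If $D$ and $D'$ are steps of durations $t$ and $t'$, then
\[
(D'D)(z,\mu)=D'(D(z,\mu),\mu)
\]
is a step of duration $t+t'$, because $D$ maps $\Sigma S\times\setof{\lambda_0}$ into $\Sigma S$. If $D'$ is active at $\Phi(t,z)$, then $D'D$ is active at $z$ by continuity. If $D$ is active at $z$, then so is $D'D$, since near $(z,\lambda_0)$ it equals $\Phi(t',D(\cdot,\cdot))$.

\emph{A step that is active on $C$.} Choose a continuous $\beta:X\to[0,1]$, supported in $\Int B\setminus G$, with $\beta=1$ near $C$. Choose a continuous $\chi_1:[0,1]\to[0,1]$ that vanishes on $[0,1-\eta]$ and equals $1$ near $1$. The formulas
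\[
w|_X=\beta,\quad w(\pi(g,s))=\beta(r(g))\chi_1(s),\qquad m|_X=0,\quad m(\pi(g,s))=\min\setof{s,1-s,\eta}
\]
define continuous functions on $\Sigma X$, because $\beta$ vanishes on $G$. The map $q(z)=\Phi(m(z),z)$ is continuous near $\Sigma S$ in $Z$. It fixes points of $X$ and sends $\pi(g,s)$ to $r(g)$ when $s\geq1-\eta$. Hence $w(z)>0$ implies $q(z)\in\supp\beta$. Define
\[
q'(z,\mu)=\begin{cases}c\big(q(z),\,\ell(z)+w(z)(\mu-\ell(z))\big) & \text{if }q(z)\in\supp\beta,\\ q(z) & \text{if }w(z)=0.\end{cases}
\]
The two cases are closed, they cover the domain, and they agree on the overlap. When $|\mu-\ell(z)|$ is small, uniform continuity of $c$ places the first value in $\Int B\setminus G\subseteq Z$. Since $q'(z,\ell(z))=q(z)$, the map
\[
D_1(z,\mu)=\Phi\big(\eta-m(z),q'(z,\mu)\big)
\]
is a step of duration $\eta$. It is active on $C$, because $w=1$ on a neighborhood of $C$ in $\Sigma X$.

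\emph{A step that is active on $A\setminus C$.} Choose a continuous $\chi_2:[0,1]\to[0,1]$, supported in $(0,1)$, with $\chi_2=1$ near $[\tfrac13,\tfrac23]$. For $(g,s)\in\supp\alpha\times\supp\chi_2$, define
\[
D_2(\pi(g,s),\mu)=\pi\big(p(c(g,\nu)),s\big),\qquad \nu=\ell(g)+\alpha(g)\chi_2(s)(\mu-\ell(g)),
\]
and put $D_2(z,\mu)=z$ for all other $z$. The set $Y_0\cap\Int B$ is open in $X$, since $B\subseteq Y$, and it contains the compact set $\supp\alpha$. It therefore contains $c(g,\nu)$ when $|\mu-\ell(g)|$ is small. By Lemma~\ref{lem:Y}, the formula is then continuous, with values in $\pi(G_0\times(0,1))\subseteq Z$. It returns $\pi(g,s)$ when $\alpha(g)\chi_2(s)=0$ or $\mu=\ell(g)$. Thus $D_2$ is a step of duration $0$. As $p$ preserves $\ell$, it is active on $A\setminus C$.

\emph{Iteration.} The step $D=D_1D_2$ has duration $\eta$ and is active on all of $A$. Choose $k$ with $(k-1)\eta\geq4$. By~\eqref{eq:Visit}, the $k$-fold composite $F=D^k$ is active at every point of $\Sigma S$. After shrinking its domain, $F$ satisfies~\eqref{eq:Transport} with $T=k\eta$.
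\end{proof}

\begin{thm}
\label{thm:Robustness}
Let $\cH$ be a family that satisfies the OGC along a compact set $K$, and let $S_\lambda=\Inv(K_\lambda,\cH_\lambda)$. If $S_{\lambda_0}\subseteq\Int K$, then for all $\lambda$ near $\lambda_0$ the set $S_\lambda$ is compact, $K_\lambda$ is an isolating neighborhood of it, and
\[
h(S_\lambda,\cH_\lambda)=h(S_{\lambda_0},\cH_{\lambda_0}).
\]
\end{thm}
\begin{proof}
The sets $S_\lambda$ are the fibers of $\Inv(K,\cH)$, which is compact by Proposition~\ref{prop:Core}. Hence $S_\lambda\subseteq\Int K$ for $\lambda$ near $\lambda_0$. After restricting the family to a smaller interval, we may assume that $K$ is an isolating neighborhood for $\cH$. Let $Z$ and $F$ be given by Lemma~\ref{lem:Transport}. By Theorem~\ref{thm:Isolation}, $M=\Sigma\Inv(K,\cH)$ is isolated in $Z$. Local compactness, (C1), and (C2) pass to fibers, so $Z_\lambda$ is a core for $S_\lambda$ and $h(S_\lambda,\cH_\lambda)=h(M_\lambda,Z_\lambda)$. Lemma~\ref{lem:Comparison} completes the proof.
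\end{proof}

In particular, suppose that $S$ is a compact isolated invariant set of $\cH_{\lambda_0}$ and that the family satisfies the OGC along $S$. Then the theorem applies to every sufficiently small compact neighborhood $K$ of $S$ in $X$.

\begin{thm}
\label{thm:Continuation}
Let $\cH$ be a family of hybrid systems over $\Lambda$, and let $S$ be a compact isolated invariant set of $\cH$ along which $\cH$ satisfies the OGC. Then $h(S_\lambda,\cH_\lambda)$ is independent of $\lambda\in\Lambda$.
\end{thm}
\begin{proof}
Choose an isolating neighborhood $K$ of $S$ so small that the OGC holds along $K$. Theorem~\ref{thm:Robustness} applies at every $\lambda_0$, and $\Lambda$ is connected.
\end{proof}

The following special case removes the hypothesis that the family be flow-dependent from~\cite[Theorem~4.15]{RK}, and strengthens its conclusion from homology to homotopy type.

\begin{cor}
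\label{cor:Reset}
Let $\cH_\lambda=(X',\varphi_\lambda,G_\lambda,r_\lambda)$ be the members of a family on $X'\times\Lambda$ that satisfies the TGC. This includes every continuous family with the uniform trapping guard condition in the sense of~\cite[Definitions~4.8 and~4.9]{RK}. If $K'\subseteq X'$ is an isolating neighborhood for every $\cH_\lambda$, then the index of $\Inv(K',\cH_\lambda)$ is independent of $\lambda$.
\end{cor}
\begin{proof}
The set $K'\times\Lambda$ is an isolating neighborhood for the family. Apply Propositions~\ref{prop:Criteria}(i) and~\ref{prop:Core} and Theorem~\ref{thm:Continuation}.
\end{proof}

\section{Examples}
\label{sec:examples}

The first two examples revisit models from~\cite{RK} under deformations that move the guard. The last two show that each clause of the OGC is needed in Theorem~\ref{thm:Continuation}.

\subsection{Broken Thermostat: A Guard Crossed by the Flow}

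Let $X=[0,100]\times\setof{0,1}$, with $\dot z=-z+60+30q$ and $r(z,q)=(z,1-q)$. For $\lambda\in[0,1]$, take the guard
\[
G_\lambda=\big([70-70\lambda,70]\times\setof{0}\big)\cup\big([80,80+20\lambda]\times\setof{1}\big).
\]
Then $\cH_1$ is the thermostat of~\cite[Section~5.2]{RK}, which satisfies the TGC. The system $\cH_0$ is the broken thermostat of~\cite[Section~5.6]{RK}, which does not.

Let $K=[69,81]\times\setof{0,1}$. Within $K$, no backward trajectory from a point $(z,0)$ with $z<70$, or from a point $(z,1)$ with $z>80$, can be continued indefinitely. It follows that $K$ isolates the cycle $S=[70,80]\times\setof{0,1}$ for every $\lambda$. The points just beyond the guard near $S$ do not lie in $R_\delta$, and $r(S\cap G_\lambda)$ misses $G_\lambda$. Hence the family satisfies the OGC along $S\times[0,1]$. At $\lambda=0$ the return map exchanges the two guard points, so Corollary~\ref{cor:Return} and Theorem~\ref{thm:Continuation} give
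\[
h(S,\cH_\lambda)=S^1_+\qquad\text{for all }\lambda\in[0,1].
\]
This is the index of an attracting periodic orbit. The formal computation for $\cH_0$ in~\cite{RK}, presented there as a warning, uses a pair in the whole suspension and produces $S^1\vee S^1$. The difference comes from the points just beyond the guard, which $Y$ omits. Since $\cH_0$ continues to $\cH_1$, any continuation invariant extension of the suspension index must assign $H_*(S^1)$ to this cycle.

\subsection{Rimless Wheel: Changing the Slope}

Consider the rimless wheel of~\cite[Section~5.4]{RK} with slope $\gamma\in[0,0.2]$. Put $\theta_\pm=\gamma\pm0.4$, $\kappa=\cos0.8$, and $E=\frac12\omega^2+\cos\theta$. The system $\cH_\gamma$ is given by
\begin{itemize}
\item $X_\gamma=\setdef{(\theta,\omega)}{\theta_-\leq\theta\leq\theta_+,\ E\leq\tfrac32}$, with $\dot\theta=\omega$ and $\dot\omega=\sin\theta$,
\item $G_\gamma=\setof{\theta=\theta_+,\ \omega\geq0}\cup\setof{\theta=\theta_-,\ \omega\leq0}$,
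\item $r_\gamma(\theta,\omega)=(2\gamma-\theta,\kappa\omega)$.
\end{itemize}
The slope changes the state space, the guard, and the reset, and it leaves the differential equation alone. A slicing function is obtained by translating $\theta$ to $\theta'=\theta+\mu-\gamma$ and multiplying $\omega$ by $\big((3-2\cos\theta')/(3-2\cos\theta)\big)^{1/2}$.

Let $K=\setof{\omega\geq-0.1,\ E\geq0.99}$. If $\theta=\theta_\pm$ and $E\geq0.99$, then $\omega^2\geq2(0.99-\cos0.2)>0.01$. Thus $K$ meets the guard only where $\theta=\theta_+$ and $\omega>0.1$. Guard points near these are trapping and reset off the guard, so the OGC holds along $K$.

The flow conserves $E$, and resets from $K$ land where $\theta=\theta_-$ and $\omega>0$. A flow arc through a point of $K$ with $E<1$ or $\omega<0$ reaches $\theta=\theta_\pm$ with $\omega<-0.1$, in forward or in backward time. Hence
\[
S_\gamma=\Inv(K_\gamma,\cH_\gamma)\subseteq\setof{E\geq1,\ \omega\geq0}\subseteq\Int K.
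\]
At $\gamma=0$, each reset multiplies $E-\cos0.4$ by $\kappa^2$. A full trajectory in $S_0$ therefore has finitely many resets. It flows for all sufficiently negative times, so it has $E=1$ at those times, and a first reset would give $E<1$. Thus $S_0$ is the saddle $(0,0)$, whose index is the pointed circle. By Theorem~\ref{thm:Continuation},
\[
h(S_\gamma,\cH_\gamma)=S^1\qquad\text{for all }\gamma\in[0,0.2].
\]
At $\gamma=0.2$ the set $S_\gamma$ contains both the saddle and the walking cycle isolated in~\cite{RK}. We have found its index without constructing an index pair for it.

\subsection{A Reset Crossing the Guard: Necessity of Clause (ii)}

Let $X=[0,4]$ with $\dot x=1$, guard $[2,b]\cup\setof{4}$, and constant reset $r\equiv a$. Form a family by moving $(a,b)$ along the polygonal path
\[
(1,4)\to(1,2)\to(3,2)\to(3,4).
\]
The maximal invariant set in $[\tfrac12,\tfrac52]$ is $[a,2]$ when $a\leq2$, and it is empty when $a>2$. These sets are the fibers of a compact isolated invariant set of the family. Every guard point is one-sided trapping, and clause (ii) fails only at $a=b=2$. The systems at both ends satisfy the TGC. At the first, $(X,\emptyset)$ is a hybrid index pair and $\Sigma X\simeq S^1$. At the last, the invariant set is empty. This proves the following.

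\begin{prop}
\label{prop:NoExtension}
There is no index, defined for the compact isolated invariant sets of all hybrid dynamical systems, that agrees with the suspension Conley index under the TGC and is the same for all fibers of every compact isolated invariant set of a family. \qed
\end{prop}

\subsection{A Guard with an Edge: Necessity of Clause (i)}

Let $X=[0,4]\times[-2,2]$ with $(\dot x,\dot y)=(1,0)$, and for $\lambda\in[-1,1]$ let
\[
G=\big(\setof{2}\times[-2,0]\big)\cup\big(\setof{4}\times[-2,2]\big),\qquad r_\lambda\equiv(1,\lambda).
\]
The maximal invariant set in $[\tfrac12,\tfrac52]\times[-2,2]$ is $[1,2]\times\setof{\lambda}$ when $\lambda\leq0$, and it is empty when $\lambda>0$. Again these are the fibers of a compact isolated invariant set. Clause (ii) is vacuous, and clause (i) fails only at $\lambda=0$, where the cycle meets the edge $(2,0)$ of the guard. At $\lambda=-1$, take $G_0=\setof{2}\times(-2,0)$ and $B=[\tfrac12,\tfrac32]\times[-\tfrac32,-\tfrac12]$. Then $N=[\tfrac12,2]\times[-\tfrac32,-\tfrac12]$ and $L=\emptyset$ form a hybrid index pair in $Y$, and the index is $S^1_+$. At $\lambda=1$ the index is trivial.

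\section{Conclusion}
\label{sec:conclusion}

The Conley index of a hybrid system requires continuity only near the invariant set, and only at states where trajectories can arrive. Under the one-sided guard condition it is a well-defined homotopy type, it is computed by hybrid index pairs, and it is unchanged when the semiflow, the reset map, the guard, and the state space are deformed together.

Two questions are not settled here. The first is to extend the fixed point and periodic orbit theorems of~\cite{RK} to the one-sided setting. Lefschetz arguments need regularity of the underlying space, and for periodic orbits Corollary~\ref{cor:Return} suggests that regularity of the guard alone should suffice. The second concerns invariant sets that contain grazing points. Proposition~\ref{prop:NoExtension} excludes an index for all hybrid systems, but it leaves room for one on classes with more structure, such as impact laws that tend to the identity at grazing.

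\end{document}
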